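\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\ham{{\mathfrak{ham}_2}}
\def\fsp{{\mathfrak{sp}}}
\def\Sp{{\mathrm{Sp}}}
\def\Tr{{\operatorname{Tr}}}
\def\GKF{{\mathrm{GKF}}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\om{{\omega}}
\def\lra{{\longrightarrow}}

\begin{document}

\title[The Gel'fand-Kalinin-Fuks class and quantization]
{The Gel'fand-Kalinin-Fuks class as an obstruction to quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gel'fand-Fuks cohomology, transversely symplectic foliation,
exotic characteristic class, Moyal product, Massey product}
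\subjclass[2020]{Primary 57R32, 53D55; Secondary 17B66, 57R17, 58H10}

\begin{abstract}
In 1972, a computer calculation of Gel'fand, Kalinin and Fuks produced an
exotic characteristic class of degree $7$ for transversely symplectic
foliations of codimension two. We prove that this class is the
semiclassical limit of the Chern-Simons cocycle of degree $5$ of the Moyal
algebra. For a foliation that can be quantized to second order, we deduce
that it is a constant multiple of the transverse symplectic class times a
Massey product of the quantum corrections to that class. In particular, it
vanishes whenever the second leaf cohomology vanishes. It also vanishes for
automorphism groups of real K3 surfaces. Whether it is non-zero for some
foliation remains open.
\end{abstract}

\maketitle

\section{Introduction}

Write $\ham$ for the Lie algebra of formal Hamiltonian vector fields on the
plane, and $\fsp=\mathfrak{sp}(2,\bR)$ for the subalgebra of linear ones.
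The elements of $H^*_{GF}(\ham,\fsp)$ are characteristic classes of
transversely symplectic foliations $\cF$ of codimension two. Two of them
are classical: the transverse symplectic class $\om$ and the Pontrjagin
class $p_1$. With the help of a computer, Gel'fand, Kalinin and Fuks
\cite{GKF} discovered a third one,
$$
\GKF\in H^7_{GF}(\ham,\fsp)_8 \ ,
$$
and they asked whether some foliation detects it. A further exotic class,
of degree $9$, is due to Metoki \cite{Metoki}.

Building on work of Kontsevich \cite{K}, Kotschick and Morita \cite{KM}
obtained factorizations
$$
p_1=\gamma_1\wedge\om \ ,\qquad \GKF=\eta\wedge\om \ ,
$$
where $\gamma_1$ and $\eta$ are leaf cohomology classes of degrees $2$ and
$5$. Their aim was to find out what the exotic class means geometrically.
The class $\gamma_1$ is given by a simple formula, is non-trivial
\cite{KM03,KM}, and was studied further by Bowden \cite{Bowden}. The class
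$\eta$, on the other hand, comes out of a matrix computation that does not
say what it measures.

We show here that the GKF class measures the failure of deformation
quantization. There are two steps. The first is algebraic. If $*$ denotes
the Moyal product, then the alternating trace
\begin{equation}\label{eq:five}
\sum_{\sigma\in\mathfrak S_5}\operatorname{sgn}\sigma\int
f_{\sigma(1)}*\cdots*f_{\sigma(5)}\,dx\,dy
\end{equation}
is a Lie algebra cocycle. We prove, by a calculation done entirely by hand,
that the first non-trivial term of its expansion in $\hbar$ corresponds to
the GKF class.

The second step is geometric. A quantization of $\cF$ deforms $\om$ into a
closed form $\om+\hbar^2\theta_1+\hbar^4\theta_2+\cdots$, and $\theta_1$
restricts to $\gamma_1$ on the leaves. Using the rigidity of Chern-Simons
classes, we prove that for quantized foliations
$$
\GKF=\lambda\ \om\wedge\langle\theta_1,\theta_1,\theta_2\rangle \ ,
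$$
where $\lambda$ is a universal constant and the bracket stands for a
specific Massey product in leaf cohomology. Thus a class of degree $7$ is
controlled by two classes of degree $2$. For example, $\GKF(\cF)=0$ as soon
as $H^2_\cF(M)=0$.

The idea of producing Hamiltonian cocycles from traces on a quantized
algebra is not ours. It appears in the work of Gel'fand and Mathieu
\cite{GM} on the torus, and in Feigin's spectral sequence as developed by
Shoikhet \cite{Shoikhet}. We have not found there or elsewhere a proof that
\eqref{eq:five} yields the GKF class, nor the geometric consequences drawn
below. Our tools are Fedosov's connections \cite{Fedosov}, the
transgression formulae of Chern and Simons \cite{CS}, the descent equations
for local functionals \cite{BBH}, and Connes' cyclic cocycle on the
noncommutative torus \cite{Connes}.

We do not answer the question of Gel'fand, Kalinin and Fuks. Our results
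show which obstructions a foliation with non-zero GKF class must carry,
and they exclude a natural family of candidates.

\section{Gel'fand-Fuks cohomology and Fedosov connections}

Let $P=\bR[[x,y]]$ with the Poisson bracket $\{f,g\}=f_xg_y-f_yg_x$. Then
$\ham=P/\bR$, and $\fsp$ is the space of quadratic forms. We put
$\Sp=\Sp(2,\bR)$. A cochain is an element of the exterior algebra on the
Taylor coefficients, and a coefficient of degree $k$ is given the
\emph{weight} $k-2$.

\begin{theorem}[{\bf Gel'fand-Kalinin-Fuks \cite{GKF}}]\label{th:GKF}
The part of $H^*_{GF}(\ham,\fsp)$ of weight at most $8$ has a basis
$1,\om,p_1,\GKF$. These classes have degrees $0,2,4,7$ and weights
$0,-2,0,8$.
\end{theorem}

Up to a factor there is one invariant alternating form $\gamma_1$ on cubic
polynomials, and $\om\wedge\gamma_1$ represents a non-zero multiple of
$p_1$; see \cite[Theorem 2]{KM}.

The Moyal product is
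$$
f*g=\exp\Big(\frac\hbar2(\partial_x\partial_{y'}-\partial_y\partial_{x'})\Big)
f(x,y)\,g(x',y')\Big|_{x'=x,\ y'=y} \ .
$$
The bracket $[f,g]_\hbar=\hbar^{-1}(f*g-g*f)$ is a series in $\hbar^2$ with
leading term $\{f,g\}$. It equals $\{f,g\}$ if $f$ has degree at most two.
We normalize $\gamma_1$ by means of the $\hbar^2$-term of this bracket on
cubic polynomials.

\subsection*{Fedosov connections}
Let $\cF$ be a foliation of codimension two on $M$, with normal bundle
$\nu$ and transverse symplectic form $\om$. Let $I\subset\Omega^*(M)$ be
the ideal generated by $\nu^*$. The cohomology of
$\Omega^*_\cF=\Omega^*(M)/I$ is the \emph{leaf cohomology} $H^*_\cF(M)$.
Since $\om\wedge I=0$, multiplication by $\om$ maps $H^*_\cF(M)$ to
$H^{*+2}(M;\bR)$.

Let $P_\nu$ be the bundle with fiber $P$ associated to $\nu$. The formal
transverse Darboux charts, taken modulo $\Sp$, form a bundle with
contractible fibers. A section of it determines a symplectic connection
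$\nabla$ on $\nu$, with curvature $\rho$, and a form
$A_0\in\Omega^1(M;P_\nu)$ such that
$$
\rho+\nabla A_0+\tfrac12\{A_0,A_0\}=\om \ .
$$
The form $A_0$ has no constant or quadratic term, and its linear term is
the projection $TM\to\nu$. The characteristic classes of $\cF$ are obtained
by evaluating cochains on $A_0$; see \cite{BH,K}.

A \emph{Fedosov connection of order $r$} is a form
$A=A_0+\hbar^2A_1+\cdots+\hbar^{2r}A_r$, with $A_i\in\Omega^1(M;P_\nu)$
without constant terms, such that
$$
\rho+\nabla A+\tfrac12[A,A]_\hbar\equiv
\om+\hbar^2\theta_1+\cdots+\hbar^{2r}\theta_r \pmod{\hbar^{2r+2}}
$$
for scalar $2$-forms $\theta_i$. These forms are closed by the Bianchi
identity. This is the usual way to encode a deformation quantization of
the transverse structure, up to the given order.

\begin{lemma}\label{lem:obs}
A Fedosov connection of order $r-1$ determines a class
$\gamma_r\in H^2_\cF(M)$. It extends to order $r$, with $\theta_r$ in a
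prescribed de Rham class, if and only if that class restricts to
$\gamma_r$. For $r=1$ one obtains the class defined by the cochain
$\gamma_1$ above.
\end{lemma}

\begin{proof}
The operator $\nabla_0=\nabla+\{A_0,\cdot\}$ has square zero. Taking the
constant term modulo $I$ is a chain map
$(\Omega^*(M;P_\nu),\nabla_0)\to\Omega^*_\cF$. Filter its kernel by the sum
of the form degree and the polynomial degree. This filtration is complete.
The graded differential is the Koszul differential given by the linear term
of $A_0$, and it is acyclic. So our map is a quasi-isomorphism.

The coefficient of $\hbar^{2r}$ in the curvature is $\nabla_0$-closed by
the Bianchi identity; let $\gamma_r$ be its class. Adding $\hbar^{2r}A_r$
changes this coefficient by $\nabla_0A_r$. Removing the constant term of
$A_r$ changes $\theta_r$ by an exact form. The claims follow.
\end{proof}

All of this applies equally, with complex coefficients, to transversely
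holomorphic symplectic foliations. In that case $H^*_\cF$ is the cohomology
of the sheaf of basic holomorphic functions.

\subsection*{The universal complex}
Let $\cA$ be the free graded commutative algebra on the following
generators:
\begin{itemize}
\item the Taylor coefficients of series $X_0,X_1,\ldots$ in $x,y$, in
degree $1$;
\item elements $t_0,t_1,\ldots$ and the coefficients of a quadratic form
$\rho$, in degree $2$.
\end{itemize}
Put $X=\sum\hbar^{2i}X_i$ and $t=\sum\hbar^{2i}t_i$, and define a
derivation $\delta$ by
\begin{equation}\label{eq:delta}
\delta X=t-\rho-\tfrac12[X,X]_\hbar \ ,\qquad \delta t=\delta\rho=0 \ .
\end{equation}
Then $\delta^2$ is the infinitesimal action of $\rho$, so $\cC=\cA^{\Sp}$
is a complex. It is graded by weight: a coefficient of $X_i$ of degree $k$
has weight $4i+k-2$, the element $t_i$ has weight $4i-2$, and the
coefficients of $\rho$ have weight $0$. We write $p=\det\rho$ for the
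Pontrjagin form and put $\cS=\bR[p,t_0,t_1,\ldots]\subset\cC$.

Setting the constant terms of all $X_i$, the quadratic term of $X_0$, and
their differentials equal to zero gives a quotient complex $\overline\cC$.
This is the relative cochain complex of the real Lie algebra
$P[[\hbar^2]]/\bR[[\hbar^2]]$. A Fedosov connection of order $r$ maps the
subcomplex of $\overline\cC$ involving only $X_0,\ldots,X_r$ to
$\Omega^*(M)$, sending $t_0$ to $\om$ and $t_i$ to $\theta_i$.

The subcomplex $\cC_0\subset\cC$ involving only $X_0,t_0,\rho$ is the
Cartan model for the pair $(P,\bR\oplus\fsp)$. Its cohomology is therefore
$H^*_{GF}(\ham,\fsp)$.

We also need the \emph{$\hbar$-linear} complex $\cC_\hbar$. This is the
space $\cC_0((\hbar))$ with the differential \eqref{eq:delta} in which
$X=X_0$ and $t=t_0$. It deforms the differential of $\cC_0$. Substituting
the full series $X$ and $t$ for $X_0$ and $t_0$ is a chain map
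$\cC_\hbar\to\cC((\hbar))$. A series is called \emph{homogeneous} if its
coefficient of $\hbar^k$ has weight $2k$ for every $k$. Finally,
\emph{reduction} means setting $t=\rho=0$. It maps $\cC_\hbar$ to the
cochain complex of the Moyal bracket.

\subsection*{Local functionals and descent}
Now read the generators of degree one as derivatives of the $X_i$ at a
variable point $(x,y)$. Let $\cT$ be the space of $\Sp$-invariant
polynomial differential forms on the plane with coefficients in $\cA$. We
give $x,y,dx,dy$ the weight $-1$. The total derivatives
$\partial_x,\partial_y$ define a differential $d_H$ on $\cT$. Formula
\eqref{eq:delta}, with $\rho$ read as the function $\rho(x,y)$, defines a
derivation $\delta$ that anticommutes with $d_H$. By invariance, $\delta^2$
is the Lie derivative along the Hamiltonian vector field $\xi$ of $\rho$.
Hence $\delta+d_H-\iota_\xi$ is a differential on $\cT$, and restriction
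to the origin is a chain map $\cT\to\cC$.

The complex $(\cL,\delta)$ of \emph{local functionals} consists of the
$2$-forms in $\cT$ modulo the image of $d_H$, graded by the degree in
$\cA$. We write $\int f$ for the class of $f\,dx\,dy$.

The part of $\cA$ of degree $k>0$ in the $X_i$ is a direct summand of a sum
of polynomial rings in vectors $m_1,\ldots,m_k\in\bR^2$. On these rings
$(\partial_x,\partial_y)$ acts as multiplication by $m_1+\cdots+m_k$. This
part is therefore free over $\bR[\partial_x,\partial_y]$. Filtering by the
degree in $x,y$, we see that on the corresponding forms $d_H$ is exact
below the top degree. On forms independent of the $X_i$ the ordinary
Poincar\'e lemma applies. It follows that the projection $\cT/\cS\to\cL$ is
a quasi-isomorphism, of degree $-2$. This gives the \emph{descent map}
$$
H^k(\cL)\cong H^{k+2}(\cT/\cS)\ \lra\ H^{k+2}(\cC/\cS) \ .
$$
It is $\cS$-linear and preserves weights. The same construction works in
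the $\hbar$-linear and reduced settings, and it commutes with substitution
and reduction.

We put $Y=X/\hbar$ and $\Tr f=\hbar^{-1}\int f$. This is a graded trace for
the Moyal product, because Moyal commutators are total derivatives. In the
reduced complex, $\Tr\,Y^5$ is the cocycle \eqref{eq:five}, up to sign and
a power of $\hbar$.

\section{Statements of the main results}

Our first theorem identifies the exotic class.

\begin{theorem}\label{th:limit}
There is a homogeneous cocycle $\kappa\in\cC_\hbar$ of degree $7$ whose
reduction represents a non-zero multiple of the descent of $\Tr\,Y^5$. Up
to a coboundary,
$$
\kappa=C\,\hbar^4\,\GKF+O(\hbar^5)\qquad\text{with }C\neq0 \ .
$$
\end{theorem}

The second theorem computes it for quantized foliations. It holds both for
real and for transversely holomorphic foliations.

\begin{theorem}\label{th:massey}
There are universal constants $b\neq0$ and $\lambda$ with the following
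property. A Fedosov connection of order two on $\cF$ determines $3$-forms
$u_1,u_2,u_3$ such that
$$
du_1=2\om\theta_1+bp \ ,\qquad du_2=\theta_1^2+2\om\theta_2 \ ,\qquad
du_3\equiv2\theta_1\theta_2\pmod I \ ,
$$
and
$$
\GKF(\cF)=\lambda\,\big[\,\om\wedge(2\theta_2u_2-\theta_1u_3)\,\big]
\in H^7(M) \ .
$$
\end{theorem}

Modulo $I$ we have $du_2=\theta_1^2$ and $du_3=2\theta_1\theta_2$. So
$2\theta_2u_2-\theta_1u_3$ is a leaf cocycle, and up to a factor it
represents the Massey product $\langle\gamma_1,\gamma_1,\gamma_2\rangle$.
When $\gamma_1$ vanishes, it becomes an ordinary product.

\begin{corollary}\label{cor:vanish}
If $\gamma_1=0$ and $\cF$ has a Fedosov connection of order two, then
$$
\GKF(\cF)=\om\wedge\gamma_2\wedge u
\qquad\text{for some }u\in H^3_\cF(M) \ .
$$
If $\gamma_1=0$, and $\gamma_2=0$ for some choice of $A_1$, then
$\GKF(\cF)=0$. In particular, the GKF class vanishes for every foliation
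with $H^2_\cF(M)=0$.
\end{corollary}

For foliated surface bundles we obtain the following.

\begin{corollary}\label{cor:bundles}
The GKF class vanishes in each of the following cases.
\begin{enumerate}
\item $\cF$ is the horizontal foliation of a flat area-preserving
$S^2$-bundle, and it admits a Fedosov connection of order two, with
arbitrary $\theta_1$ and $\theta_2$.
\item $Z$ is a real K3 surface with a holomorphic symplectic form $\sigma$
defined over $\bR$, and $\cF$ is the horizontal foliation of a flat
$Z(\bR)$-bundle whose holonomy consists of real automorphisms of
$(Z,\sigma)$.
\end{enumerate}
\end{corollary}

In the second case there is no quantization hypothesis, and no restriction
on the size of the holonomy group.

\section{Proofs of the main results}

The non-vanishing in Theorem~\ref{th:limit} rests on the following
statement, which is proved in Section~\ref{s:calc}.

\begin{proposition}\label{prop:key}
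The following hold in the reduced complexes.
\begin{enumerate}
\item For the Poisson bracket, the descent of $\int X$ is not a coboundary.
\item For the Moyal bracket, the descent of $\Tr\,Y^5$ is not a coboundary
modulo $\hbar^5$.
\end{enumerate}
\end{proposition}

We first construct Chern-Simons forms. Products of functions are Moyal
products from now on. With $T=t/\hbar$ and $R=\rho/\hbar$, equation
\eqref{eq:delta} reads
$$
R+\delta Y+Y^2=T \ ,
$$
and $\delta^2$ is the commutator with $R$. For a family $Y(r,s)$ of odd
elements, with curvature $F=R+\delta Y+Y^2$, the Bianchi identity and the
trace property give the usual transgression formulae \cite{CS}:
\begin{align}
\partial_s\Tr\,F^{j+1}&=(j+1)\,\delta\,\Tr(\partial_sY\,F^j) \ ,
\label{eq:cs1}\\
\partial_r\Tr(\partial_sY\,F^j)&\sim\partial_s\Tr(\partial_rY\,F^j) \ .
\label{eq:cs2}
\end{align}
Here and below $\sim$ means that the difference is a coboundary.

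Apply this to the path $sY$, whose curvature $F_s$ runs from $R$ to $T$,
and set
$$
c_j=\int_0^1\Tr(YF_s^j)\,ds\qquad(j=0,1,2) \ .
$$
By \eqref{eq:cs1}, $(j+1)\delta c_j=\Tr(T^{j+1}-R^{j+1})$. This vanishes,
since a density that does not involve $X$ is a total derivative. The $c_j$
are therefore homogeneous $\hbar$-linear cocycles. We have $c_0=\Tr\,Y$,
and the reduction of $c_2$ is $\frac1{30}\Tr\,Y^5$.

Choose homogeneous representatives $v_j\in\cC_\hbar$ of their descents. Then
$v_j$ has degree $2j+3$, and $\delta v_j$ is a polynomial in $T$ and $p$
with real coefficients. The differential preserves the parity of the
exponent of $\hbar$, and it does not lower this exponent. So we may assume
that $v_0$ contains only even powers of $\hbar$, starting with
$\hbar^{-2}$, and that $v_1$ contains only odd powers.

We use the same letters for the images of these elements in
$\cC((\hbar))$. There the differential acts on each coefficient
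separately, so it commutes with $\hbar\,\partial/\partial\hbar$. We denote
this operator by a dot.

\begin{lemma}\label{lem:rigid}
In $\cC((\hbar))$ we have $\dot v_j\sim T^j\dot v_0$. After multiplying all
$v_j$ by a common non-zero constant,
$$
\delta v_0=T^2+bp \ ,\qquad \delta v_1=\tfrac23T^3 \ ,\qquad
\delta v_2=\tfrac12T^4+b'p^2
$$
for real numbers $b\neq0$ and $b'$.
\end{lemma}

\begin{proof}
The operator $D=\hbar\partial_\hbar+\frac12(x\partial_x+y\partial_y)$ is a
derivation of the Moyal product. It commutes with $\delta$, and $DR=0$.
Integration by parts gives $\Tr\,Df=\hbar\partial_\hbar\Tr f$. Hence
\eqref{eq:cs2} holds for the path $sY$ with $D$ in place of $\partial_r$.
Integrating over $s$, we get
$$
\dot c_j\sim\Tr(DY\,F_1^j)=T^j\,\dot c_0 \ .
$$
Descent yields $\dot v_j\sim T^j\dot v_0$ modulo $\cS$. As $\cS$ has no
elements of odd degree, this relation holds in $\cC((\hbar))$.

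Write $\delta v_0=aT^2+bp$. Then $\delta\dot v_j=2aT^{j+1}\dot T$. The
$t_i$ and $p$ are algebraically independent, so this forces
$\delta v_1=\frac23aT^3$ and $\delta v_2=\frac12aT^4+b'p^2$. It remains to
see that $a$ and $b$ are non-zero.

If $a=0$, then the coefficient of $\hbar^{-2}$ in $v_0\in\cC_\hbar$ is a
cocycle of $\cC_0$ of degree $3$. By Theorem~\ref{th:GKF} it is a
coboundary. But its reduction is the descent of $\int X$, which contradicts
Proposition~\ref{prop:key}(1).

Next, map $\cC_\hbar$ to the $\hbar$-linear relative complex, by setting
the constant and quadratic terms of $X$ and their differentials to zero.
There $t=\om+\hbar^2\gamma_1+O(\hbar^4)$, so $T^2=2\om\gamma_1+O(\hbar^2)$.
A relative $3$-cochain has weight at least $-1$, so $v_0$ acquires no
negative powers of $\hbar$. The coefficient of $\hbar^0$ in $\delta v_0$
now shows that $2a\,\om\gamma_1+bp$ is a coboundary of $(\ham,\fsp)$. Since
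$\om\gamma_1$ is not a coboundary, $b\neq0$.
\end{proof}

The relation $\delta v_0=T^2+bp$ is a local form of the algebraic index
theorem \cite{NT} in dimension two.

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Put $u=v_0$, $\mu=b'/b^2$ and $\mu'=\frac34(1+2\mu)$, and define
\begin{equation}\label{eq:kappa}
\kappa=v_2+\mu\,(T^2-bp)\,u-\mu'\,Tv_1 \ .
\end{equation}
By Lemma~\ref{lem:rigid},
$$
\delta\kappa=\tfrac12T^4+b'p^2+\mu(T^4-b^2p^2)-\tfrac23\mu'T^4=0 \ .
$$
The reduction of $\kappa$ is that of $v_2$, so it represents a non-zero
multiple of the descent of $\Tr\,Y^5$.

The leading coefficient of $\kappa$, say that of $\hbar^k$, is a cocycle of
$\cC_0$ of degree $7$ and weight $2k$. If $k<4$, it is a coboundary by
Theorem~\ref{th:GKF}. We can then remove it by subtracting a homogeneous
coboundary from $\kappa$. Repeating this, and using Theorem~\ref{th:GKF}
once more in weight $8$, we find
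\begin{equation}\label{eq:lead}
\kappa\sim C\hbar^4\,\GKF+O(\hbar^5)
\end{equation}
for some real number $C$. Proposition~\ref{prop:key}(2) shows that
$C\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:massey}]
We work in $\cC((\hbar))$. Substitution does not lower the order in
$\hbar$. So \eqref{eq:lead} implies that the coefficient of $\hbar^4$ in
$\dot\kappa$ is cohomologous in $\cC$ to $4C\cdot\GKF$, where $\GKF$ is
regarded as a cocycle of the subcomplex $\cC_0$.

We compute $\dot\kappa$ from \eqref{eq:kappa}. The identity
$\delta(u\dot u)=(T^2+bp)\dot u-2T\dot Tu$ gives
$2T\dot Tu-bp\,\dot u\sim T^2\dot u$. Together with Lemma~\ref{lem:rigid},
this yields
\begin{equation}\label{eq:kdot}
\dot\kappa\sim(1+2\mu-\mu')\,T^2\dot u-\mu'\,\dot Tv_1
=\mu'\big(\tfrac13T^2\dot u-\dot Tv_1\big) \ .
\end{equation}
Write $T=\sum\hbar^{2i-1}t_i$ and $u=\sum_{k\geq0}\hbar^{2k-2}u_k$. Since
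$v_1$ contains only odd powers of $\hbar$, the relation
$\dot v_1\sim T\dot u$ can be integrated:
$$
v_1\sim\sum_{j,k}\frac{2k-2}{2j+2k-3}\,\hbar^{2j+2k-3}\,t_ju_k \ .
$$
Inserting this in \eqref{eq:kdot} and taking the coefficient of $\hbar^4$,
we obtain
\begin{equation}\label{eq:sum}
4C\cdot\GKF\sim-\frac{16\mu'}3\sum_{i+j+k=4}
\frac{(i-1)(k-1)}{5-2i}\ t_it_ju_k \ .
\end{equation}

Now pass to $\overline\cC$. Its only generators of negative weight are the
two linear coefficients of $X_0$. Thus $t_0=\om$ has square zero, and
$u_0=0$ because its weight is $-4$. The sum in \eqref{eq:sum} reduces to
$$
\tfrac45\,\om t_2u_2-\tfrac25\,\om t_1u_3 \ .
$$
Hence $\GKF\sim\lambda\,\om(2t_2u_2-t_1u_3)$ with
$\lambda=-8\mu'/(15C)$. Moreover, the coefficients of $\delta u=T^2+bp$ are
$$
\delta u_1=2\om t_1+bp \ ,\qquad \delta u_2=t_1^2+2\om t_2 \ ,\qquad
\delta u_3=2t_1t_2+2\om t_3 \ .
$$
All these are identities of weight at most $8$. In $\overline\cC$, a
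coefficient of $X_i$ with $i\geq3$ has weight at least $11$, so it cannot
occur in a cochain of weight at most $8$. The identities, including the
primitive implicit in $\sim$, can therefore be evaluated on any Fedosov
connection of order two. The cochain $\om t_3$ is divisible by $\om$, so
it gives a form in $I$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vanish}]
If $\gamma_1=0$, then $\theta_1=d\alpha$ in $\Omega^*_\cF$. In this complex
$u_2-\alpha\theta_1$ is closed, and
$$
2\theta_2u_2-\theta_1u_3=2\theta_2(u_2-\alpha\theta_1)-d(\alpha u_3) \ .
$$
Since $\theta_2$ represents $\gamma_2$, the first assertion follows from
Theorem~\ref{th:massey}. If $\gamma_1$ and $\gamma_2$ vanish, a Fedosov
connection of order two exists by Lemma~\ref{lem:obs}, and the first
assertion gives $\GKF(\cF)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bundles}]
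Let $B$ be the base, which we may assume to be connected.

(1) By the Leray-Hirsch theorem, $[\theta_i]=a_i[\om]+\beta_i$ with
$a_i\in\bR$ and $\beta_i\in H^2(B)$. The class $p$ of an oriented
$S^2$-bundle is pulled back from $B$, so its fiber integral vanishes.
Integrating the relation $[2\om\theta_1+bp]=0$ over the fiber gives
$\beta_1=0$. Integrating $[\theta_1^2+2\om\theta_2]=0$ then gives
$\beta_2=0$. Thus $\gamma_1=\gamma_2=0$, and Corollary~\ref{cor:vanish}
applies.

(2) Let $\mathcal Z\to B$ be the associated flat $Z$-bundle. Its horizontal
foliation is transversely holomorphic symplectic. The forms $\sigma$ and
$\bar\sigma$ extend to closed forms on $\mathcal Z$, with
$\sigma^2=\bar\sigma^2=0$. We have $H^1(Z,\mathcal O)=0$ and
$H^2(Z,\mathcal O)=\bC\bar\sigma$. By the Leray spectral sequence, the
second leaf cohomology of $\mathcal Z$ is spanned by $\bar\sigma$ and
$H^2(B;\bC)$. Lemma~\ref{lem:obs} therefore provides a Fedosov connection
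of order two with
$$
[\theta_i]=a_i[\bar\sigma]+\beta_i \ ,\qquad a_i\in\bC \ ,\quad
\beta_i\in H^2(B;\bC) \ .
$$
From $[2\sigma\theta_1+bp]=0$ we get $[\sigma p]=0$. The class $[p]$ is a
multiple of the real class $c_2(\nu)$, so $[\bar\sigma p]=0$ as well. Hence
$[\sigma\bar\sigma\theta_1]=0$, and integration over the fiber gives
$\beta_1=0$. In the same way, multiplying $[\theta_1^2+2\sigma\theta_2]=0$
by $\bar\sigma$ gives $\beta_2=0$.

Now restrict to the real locus $M\subset\mathcal Z$. The restricted class
is $\GKF(\cF)$, because the bundle of complex formal charts modulo
$\Sp(2,\bC)$ has contractible fibers and contains the bundle of real ones.
Both $\sigma$ and $\bar\sigma$ restrict to $\om$. So $\theta_1$ and
$\theta_2$ become exact in $\Omega^*_\cF\otimes\bC$, and the computation in
the proof of Corollary~\ref{cor:vanish} shows that $\GKF(\cF)=0$.
\end{proof}

\section{The alternating trace of five Moyal products}\label{s:calc}

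This section contains the proof of Proposition~\ref{prop:key}. Throughout,
$t=\rho=0$. We also set $\hbar=1$, so that a homogeneous series becomes a
formal sum of terms of increasing weight.

We use functionals with constant coefficients. Evaluation on exponentials
identifies such a functional of degree $k$ with an alternating
$\Sp$-invariant function $\phi(m_1,\ldots,m_k)$ of vectors in $\bR^2$
satisfying $\sum m_i=0$. It is a series in the determinants
$m_i\wedge m_j$, and its part of degree $d$ in these determinants has
weight $2d-2k-2$. Up to an overall sign, the Moyal differential is
$$
\delta\phi(m_1,\ldots,m_{k+1})=\sum_{i<j}(-1)^{i+j}S(m_i\wedge m_j)\,
\phi(m_i+m_j,m_1,\ldots,\widehat m_i,\ldots,\widehat m_j,\ldots) \ ,
$$
where $S(z)=2\sinh(z/2)$. The Poisson differential is obtained by replacing
$S(z)$ with $z$.

Let $L_w$ be the Moyal complex of these functionals modulo weights greater
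than $w$. Let $K_w$ be the Moyal complex of invariant cochains of $P$ of
positive degree, modulo weights greater than $w$.

\begin{lemma}\label{lem:kernel}
The kernel of the descent map $H^5(L_8)\to H^7(K_8)$ has dimension at most
one. Moreover, Proposition~\ref{prop:key}(1) holds.
\end{lemma}

\begin{proof}
The cochains of positive degree are free over $\bR[\partial_x,\partial_y]$.
Their Koszul complex is thus a resolution, with three terms, of the
functionals with constant coefficients. The middle term consists of
cochains tensored with $\bR^2$. Its invariant part is acyclic, since
$\fsp$ acts trivially on the cohomology of cochains by Cartan's formula.
This also holds after truncation, because contraction with a quadratic form
preserves weights. We obtain exact sequences
\begin{equation}\label{eq:les}
H^k(K_{w+2})\ \lra\ H^k(L_w)\ \lra\ H^{k+2}(K_w)\ \lra\ H^{k+1}(K_{w+2}) \ ,
\end{equation}
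in which the middle map is the descent. For the Poisson differential there
is such a sequence in each single weight.

We apply the Poisson sequences for $k=0,1,2,3$. The algebra $P$ is perfect,
so $H^1(P)=0$, and therefore $H^2(P)=0$. The only functional of degree one
is $\int X$, and there are none of degree two. Hence $H^3(P)\cong\bR$ is
generated by the descent of $\int X$, which has weight $-4$. This proves
Proposition~\ref{prop:key}(1). It also shows that $H^4(P)$ can be non-zero
only in weight $-6$. Every cochain of $P$ has weight at least $-4$, so
$H^4(P)=0$.

It follows that $H^5(P)$ is spanned by the descents of cocycles of degree
three. The functionals of degree three are spanned by $(m_1\wedge m_2)^j$
with $j$ odd. At the vectors $(1,0)$, $(0,1)$, $(1,2)$, $(-2,-3)$, the
Poisson coboundary of this functional takes the value
$$
2^{j+2}-3^j-5 \ ,
$$
which vanishes only for $j=1$ and $j=3$. For $j=1$ the descent has weight
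$-6$ and is zero. Thus $\dim H^5(P)\leq1$.

The weight filtration of $K_{10}$ has the Poisson complex as its associated
graded, so $\dim H^5(K_{10})\leq1$. The lemma now follows from
\eqref{eq:les}.
\end{proof}

For a cyclic ordering $n_1,\ldots,n_5$ of five vectors with sum zero, put
$$
E=\frac12\sum_{i<j}n_i\wedge n_j \ ,\qquad
\Sigma=\sum_{i\bmod5}n_i\wedge n_{i+1} \ .
$$
Summing with signs over the $24$ cyclic orderings of the arguments, we
define
$$
\Psi=\sum\pm\,e^E \ ,\qquad \Psi'=\sum\pm\,(\Sigma-2E)\,e^E \ .
$$
The first functional is a non-zero multiple of $\Tr\,Y^5$. The second comes
from Connes' cyclic $2$-cocycle \cite{Connes}. Reversing an ordering is an
even permutation, and it changes the signs of $E$ and $\Sigma$. So both
$\Psi$ and $\Psi'$ contain only even degrees in the determinants.

\begin{lemma}\label{lem:connes}
The functional $\Psi'$ is a cocycle, and its descent is a multiple of the
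descent of $\Psi$.
\end{lemma}

\begin{proof}
Adjoin odd constants $\epsilon_1,\epsilon_2$ and put
$\Lambda=\epsilon_2x-\epsilon_1y$. Then $\Lambda^2=\epsilon_1\epsilon_2$,
and the graded commutator of $\Lambda$ with $Y$ is
$Y'=\epsilon_1\partial_xY+\epsilon_2\partial_yY$. The family $r\Lambda+sY$
has curvature
$$
F=r^2\epsilon_1\epsilon_2+rs\,Y'+(s^2-s)Y^2 \ .
$$
Integrate \eqref{eq:cs2}, with $j=3$, over the unit square. The sides $s=0$
and $s=1$ contribute nothing, since there $F^3=0$. The side $r=0$ does not
involve the $\epsilon_i$. So the $\epsilon_1\epsilon_2$-component of the
contribution of the side $r=1$ is a coboundary in $\cL$:
$$
\tfrac1{10}\,\epsilon_1\epsilon_2\Tr\,Y^5
-\tfrac1{20}\Tr\big(Y^3Y'Y'+YY'Y^2Y'+YY'Y'Y^2\big)\sim0 \ .
$$
Up to a non-zero factor, the second trace is the alternation of
$$
(n_4\wedge n_5+n_2\wedge n_5+n_2\wedge n_3)\,e^E \ .
$$
Put $\Sigma_2=\sum n_i\wedge n_{i+2}$. The cyclic average of the expression
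in parentheses is $\frac15(2\Sigma-\Sigma_2)$, while
$2E=\frac15(3\Sigma+\Sigma_2)$. So this average is $\Sigma-2E$, and $\Psi'$
is cohomologous in $\cL$ to a multiple of $\Psi$. Functionals with constant
coefficients embed in $\cL$, as one sees by evaluating them on compactly
supported functions. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:indep}
The classes of $\Psi$ and $\Psi'$ in $H^5(L_8)$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $c\Psi+c'\Psi'+\delta\phi$ vanishes in all degrees $d\leq10$.
By parity we may assume that $\phi$ contains only odd degrees. The sum then
vanishes modulo degree $12$. We must show that $c=c'=0$.

\smallskip
\emph{Step 1: two restrictions of $\phi$.}
A linear map of determinant $-1$ changes the sign of $\phi$. Therefore
\begin{equation}\label{eq:kite}
\phi(n_1,n_2,n_3,n_4)=0\quad\text{if $n_1-n_2$ and $n_3-n_4$ are parallel} \ .
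\end{equation}
Indeed, for generic such vectors there is a reflection that induces the
even permutation $(12)(34)$. Define
\begin{align*}
U(\alpha,\beta)&=\phi\big((0,\alpha),(0,\beta),(1,\ast),(-1,\ast)\big) \ ,\\
Q(q,v)&=\phi\big((0,v),(1,y+q),(1,y),(-2,\ast)\big) \ .
\end{align*}
The stars are chosen so that the vectors sum to zero. By invariance under
shears, the values depend only on the indicated variables. Both functions
have odd total degree, $U$ is antisymmetric, and $Q$ is odd in $q$. We also
have
\begin{equation}\label{eq:special}
U(\alpha,-\alpha)=0 \ ,\qquad Q(2v,v)=0 \ ,\qquad Q(v,v)=-U(-2v,v) \ .
\end{equation}
The first two identities follow from \eqref{eq:kite}, after reordering the
arguments. For the third, apply $(x,y)\mapsto(y/v,-vx)$ to the vectors
$(0,v)$, $(1,0)$, $(1,-v)$, $(-2,0)$. This gives
$Q(v,v)=-U(-v,2v)=-U(-2v,v)$.

\smallskip
\emph{Step 2: a family of five vectors.}
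Consider
$$
m_0=(0,v),\quad m_1=(1,y_1),\quad m_2=(1,y_2),\quad m_3=(-1,y_3),\quad
m_4=(-1,y_4) \ ,
$$
with $v=-\sum y_i$, and put $q=y_1-y_2$ and $r=y_3-y_4$. All determinants
are linear forms in $q,r,v$. In $\delta\phi$, the four terms that merge
$m_0$ with another vector vanish by \eqref{eq:kite}. The remaining six
terms give
\begin{equation}\label{eq:dphi}
\delta\phi=S(q)Q(r,v)+S(r)Q(q,v)
+G\big(\tfrac{q+r}2,v\big)-G\big(\tfrac{q-r}2,v\big) \ ,
\end{equation}
where
$$
G(z,v)=S(z-\tfrac v2)\,U(z-\tfrac v2,v)+S(-z-\tfrac v2)\,U(-z-\tfrac v2,v) \ .
$$

Next we evaluate $\Psi$ and $\Psi'$. Exchanging $m_1$ and $m_2$ changes the
sign of $q$, and exchanging $m_3$ and $m_4$ changes the sign of $r$. For
the orderings in which the first coordinates of $m_1,\ldots,m_4$ alternate,
$E$ depends only on $v$, and $\Sigma$ is linear. These orderings cancel
under alternation in $q$ and $r$. The others arise by the two exchanges
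from the four orderings in Table~\ref{tab:1}.

\begin{table}[h]
\caption{}\label{tab:1}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
ordering & sign & $E$ & $\Sigma-2E$\\
\hline
$m_0m_1m_2m_3m_4$ & $+$ & $\frac12(r-q)-v$ & $\frac12(r-q-v)$\\
$m_1m_0m_2m_3m_4$ & $-$ & $\frac12(r-q)$ & $r$\\
$m_1m_2m_0m_3m_4$ & $+$ & $\frac12(r-q)+v$ & $\frac12(r-q+v)$\\
$m_1m_2m_3m_0m_4$ & $-$ & $\frac12(r-q)$ & $-q$\\
\hline
\end{tabular}
\end{center}
\end{table}

Put
$$
\ell(z)=\frac z2\coth\frac z2-1
=\frac{z^2}{12}-\frac{z^4}{720}+\frac{z^6}{30240}-\cdots \ .
$$
Summing the four rows and alternating, we find
$$
\Psi=-S(q)S(r)S(v)^2 \ ,\qquad
\Psi'=\big(3+\ell(q)+\ell(r)+\ell(v)\big)\,\Psi \ .
$$
Our assumption therefore says that, modulo degree $12$,
\begin{equation}\label{eq:main}
\delta\phi\equiv S(q)S(r)\big(N(q,v)+N(r,v)\big) \ ,
\end{equation}
where
$$
N(q,v)=S(v)^2\big(c'\ell(q)+\tfrac12c'\ell(v)+\tfrac12(c+3c')\big) \ .
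$$

\smallskip
\emph{Step 3: solving the equation.}
Apply $(4\partial_q^2-1)(4\partial_r^2-1)$ to \eqref{eq:dphi} and
\eqref{eq:main}. This kills all terms except those involving $G$. It shows
that $(\partial_z^2-1)^2G$ is independent of $z$ modulo degree $8$. Since
$G$ is even in $z$, it is congruent modulo degree $12$ to a combination of
$1$, $\cosh z$ and $z\sinh z$, with coefficients that are even power series
in $v$. By the addition formulae there are even series $f,g$ such that,
modulo degree $12$,
\begin{equation}\label{eq:G}
G\big(\tfrac{q+r}2,v\big)-G\big(\tfrac{q-r}2,v\big)\equiv
S(q)S(r)\big(2f(v)+g(v)(\ell(q)+\ell(r))\big) \ .
\end{equation}
From now on, all congruences are modulo degree $10$. Setting $r=q$ in
\eqref{eq:main} gives
\begin{equation}\label{eq:Q}
Q(q,v)/S(q)\equiv N(q,v)-f(v)-g(v)\ell(q) \ .
\end{equation}
Let $\alpha+\beta+\gamma=0$, and put $(q,r,v)=(\alpha,\gamma,\beta)$ in
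\eqref{eq:G}. By \eqref{eq:special} we have $G(\pm\beta/2,\beta)=0$, and
$U(\alpha,\beta)$ is divisible by $\gamma$. We obtain
\begin{equation}\label{eq:U}
\frac{U(\alpha,\beta)}{S(\gamma)}+\frac{U(\gamma,\beta)}{S(\alpha)}
\equiv-2f(\beta)-g(\beta)\big(\ell(\alpha)+\ell(\gamma)\big) \ .
\end{equation}
Since $U$ is antisymmetric, the cyclic sum of the left-hand side vanishes.
Hence so does that of the right-hand side.

Write $g=g_0+\tilde g$ with $\tilde g(0)=0$. At $(0,0,0)$ the cyclic sum
gives $f(0)=0$. At $(v,0,-v)$ it then gives
\begin{equation}\label{eq:f}
2f\equiv-(g+g_0)\,\ell \ .
\end{equation}
At $(v,v,-2v)$, using \eqref{eq:f}, it gives
\begin{equation}\label{eq:test}
2\ell(v)\tilde g(2v)+2\ell(2v)\tilde g(v)-\ell(2v)\tilde g(2v)\equiv0 \ .
\end{equation}

\smallskip
\emph{Step 4: the contradiction.}
We insert \eqref{eq:Q} into the last two identities of \eqref{eq:special},
and use \eqref{eq:U} with $(\alpha,\beta,\gamma)=(v,v,-2v)$. The result is
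\begin{align}
N(2v,v)&\equiv f(v)+g(v)\ell(2v) \ ,\label{eq:N2}\\
N(v,v)&\equiv3f(v)+g(v)\big(2\ell(v)+\ell(2v)\big) \ .\notag
\end{align}
Subtracting and using \eqref{eq:f}, we get
$\tilde g(v)\ell(v)\equiv c'S(v)^2\big(\ell(v)-\ell(2v)\big)$. Now
$S(v)^2=v^2+\frac1{12}v^4+\frac1{360}v^6+\cdots$ and
$\ell(2v)/\ell(v)=4-\frac15v^2+\frac{43}{2100}v^4+\cdots$. Therefore
$$
\tilde g(v)=-c'\Big(3v^2+\frac1{20}v^4+\frac{17}{1400}v^6\Big)+O(v^8) \ .
$$
For $\tilde g=g_1v^2+g_2v^4+g_3v^6+\cdots$, the coefficient of $v^8$ on the
left of \eqref{eq:test} is $-10g_3+\frac4{15}g_2-\frac1{252}g_1$. In our
case it equals
$$
\Big(\frac{17}{140}-\frac1{75}+\frac1{84}\Big)c'=\frac3{25}\,c' \ .
$$
Hence $c'=0$. Now \eqref{eq:f} and \eqref{eq:N2} give
$\frac c2S(v)^2\equiv g_0\big(\ell(2v)-\ell(v)\big)$, that is,
$$
\frac c2\Big(v^2+\frac{v^4}{12}+\cdots\Big)
\equiv\frac{g_0}4\Big(v^2-\frac{v^4}{12}+\cdots\Big) \ .
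$$
This forces $c=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Part (1) is contained in Lemma~\ref{lem:kernel}. Suppose that (2) fails.
Then the descent of $\Psi$ vanishes in $H^7(K_8)$. By
Lemma~\ref{lem:connes}, so does the descent of $\Psi'$. By
Lemma~\ref{lem:indep}, the kernel of the descent map has dimension at least
two. This contradicts Lemma~\ref{lem:kernel}.
\end{proof}

\begin{remark}
The coefficient of $v^6$ on the left of \eqref{eq:test} is
$-2g_2+\frac1{30}g_1$, which vanishes for the series $\tilde g$ found
above. So this test finds no obstruction in weight $4$, in agreement with
Theorem~\ref{th:GKF}. The first one occurs in weight $8$.
\end{remark}

\section{Concluding remarks}

The construction of $\kappa$ uses only cohomology in non-positive weights,
and Section~\ref{s:calc} uses no result from \cite{GKF} at all. We thus
have a proof without a computer that $(\ham,\fsp)$ has an exotic class of
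degree $7$ and weight at most $8$. The computer calculation of \cite{GKF}
serves to show that there is only one such class, and that its weight is
exactly $8$.

Formula \eqref{eq:cs1} produces a cocycle $c_j$ for every $j$, and the
rigidity statement of Lemma~\ref{lem:rigid} holds for all of them. It is
natural to ask whether the Metoki class is the semiclassical limit of
$\Tr\,Y^7$. If so, our method should express it, too, in terms of the
forms $\theta_i$ and $u_k$.

The non-triviality of the GKF class remains the main open problem. By
Corollary~\ref{cor:vanish}, a foliation that detects it must either have
$\gamma_1\neq0$, or have $\gamma_2\neq0$ for every quantization of order
one. The foliated surface bundles of non-zero signature constructed in
\cite{KM03} satisfy the first condition, but their leaves have dimension
two, which is too small. What is missing is a construction of such
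obstructions on leaves of dimension at least five.

\end{document}
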